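\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Linear isometries of $p$-Bergman spaces]{Linear isometries of $p$-Bergman spaces and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Wang, Zhang and Zhou proved that two bounded hyperconvex domains with
exhaustive $p$-Bergman kernels are biholomorphic if their spaces of $L^p$
holomorphic functions are linearly isometric, provided that $p>0$ is not an
even integer. We give a short and self-contained proof which makes no use of
Rudin's equimeasurability theorem. Liouville's theorem shows that the isometry
carries multiplication operators to multiplication operators, and this defines
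the holomorphic map on the whole domain at once. The proof works for every
$p\neq 2$, so it also covers $p=4,6,\dots$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pseudoconvex domain can be recovered from its algebra of holomorphic
functions. The holomorphic functions of class $L^p$ do not form an algebra, but
Deng, Wang, Zhang and Zhou \cite{DWZZ} showed that, together with their norms,
they still determine the domain under natural hypotheses. The purpose of this
note is to give a simpler proof of their theorem, by reading off the
multiplication by bounded functions directly from the norm.

We begin with the notation. For a bounded domain $\Omega\subset\C^n$ and $p>0$,
let $A^p(\Omega)$ consist of the holomorphic functions $\phi$ on $\Omega$ for
which
\[
\|\phi\|_p^p:=\int_\Omega|\phi|^p\,d\lambda_n<\infty ,
\]
where $\lambda_n$ is Lebesgue measure on $\C^n$. A \emph{linear isometry}
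between two such spaces is a complex linear bijection preserving $\|\cdot\|_p$.
The \emph{$p$-Bergman kernel} of $\Omega$ is the function
\[
B_{\Omega,p}(z):=\sup\{|\phi(z)|^2:\ \phi\in A^p(\Omega),\ \|\phi\|_p=1\},
\]
and it is \emph{exhaustive} if the sets $\{B_{\Omega,p}\leq c\}$,
$c\in\mathbb R$, are compact. The domain is \emph{hyperconvex} if it carries a
plurisubharmonic function $\rho:\Omega\to[-\infty,0)$ whose sublevel sets
$\{\rho\leq c\}$, $c<0$, are compact. We write $J_F$ for the complex Jacobian
determinant of a holomorphic map $F$.

\begin{thm}\label{thm:intro}
Let $p>0$, $p\neq2$, and let $\Omega_1\subset\C^n$, $\Omega_2\subset\C^m$ be
bounded hyperconvex domains with exhaustive $p$-Bergman kernels. If
$T:A^p(\Omega_1)\to A^p(\Omega_2)$ is a linear isometry, then $m=n$, and exactly
one biholomorphic map $F:\Omega_1\to\Omega_2$ satisfies
\begin{equation}\label{eq:main}
|T\phi\circ F|\,|J_F|^{2/p}=|\phi|\qquad\text{for all }\phi\in A^p(\Omega_1).
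\end{equation}
For $n=1$ the same conclusion holds without hyperconvexity.
\end{thm}

For $p\neq 2,4,6,\dots$ this is \cite[Theorem 1.1]{DWZZ}, which was preceded by
the results of Lakic \cite{Lakic} and Markovic \cite{Mark} for $n=m=p=1$.
Inayama \cite{Ina} obtained versions for Stein manifolds and for families, and
Deng, Ning, Wang and Zhou \cite{DNWZ} weakened the hypotheses on the domains.
The papers \cite{DWZZ,Ina,DNWZ} all construct the map by Markovic's method.
A dense sequence of functions is used to map each domain, away from a
hypersurface, into $\C^\infty$. Rudin's equimeasurability theorem \cite{Rud},
which fails for even $p$, is applied to the first $N$ coordinates. Letting
$N\to\infty$ gives a bijection between sets of full measure. One then proves
that the dimensions agree, that these sets are open, that the bijection is
holomorphic, and that it extends across the remaining set.

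We replace this construction by the following observation. For suitable $a,b>0$
with $a+b=p$, the integral $\int|\phi|^a|\psi|^b$ is given by an explicit
formula in terms of the norm, so it is preserved by $T$. It is also unchanged
when $(\phi,\psi)$ is replaced by $(e^{btf}\phi,e^{-atf}\psi)$, where $f$ is a
bounded holomorphic function and $t\in\C$. Liouville's theorem in the variable
$t$ then shows that $T$ turns multiplication by $f$ into multiplication by a
bounded holomorphic function. Taking coordinate functions for $f$, we obtain
holomorphic maps in both directions which are defined everywhere from the start.
Thus the equimeasurability theorem, the maps into $\C^\infty$ and the extension
theorems across pluripolar sets are all dispensed with. Besides calculus, the
proof needs only the Stone--Weierstrass theorem and the basic properties of
holomorphic and subharmonic functions.

Several ingredients have a history. That $L^p$ isometries tend to be
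multiplicative goes back to Forelli \cite{For} and Rudin \cite{Rud}, and
Kolaski \cite{Kol} used this to describe the isometries of Bergman spaces on
Runge domains. In Lemma \ref{lem:mixed}, the use of the second order term of
$\|\psi+t\phi\|_p^p$ follows \cite{For}, and the function $D$ is the one used by
Lamperti \cite{Lam}. When $p$ is not even, the statement of that lemma is a
special case of Rudin's theorem. The device of inserting two opposite
exponentials and applying Liouville's theorem comes from the theory of Banach
algebras; see Le Page \cite{LeP}, and compare Baker and Pym \cite{BP}. In the
last step, \S\ref{subsec:onto}, exhaustion and hyperconvexity play the same
roles as in \cite{DWZZ}, and the reduction to a punctured disc appears in
\cite[\S5]{DNWZ}. What we add is the construction of the map in
\S\ref{subsec:mixed} and \S\ref{subsec:map}.

\begin{rem}
The exponent $p=2$ has to be excluded, because for every bounded domain
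$\Omega$ the space $A^2(\Omega)$ is isometric to $\ell^2$.
\end{rem}

\section{Linear isometries and biholomorphic maps of bounded domains}

This section contains the proof of Theorem \ref{thm:intro}, in three steps.
In the first two, $\Omega_1\subset\C^n$ and $\Omega_2\subset\C^m$ are arbitrary
bounded domains, $p\neq2$, and $T:A^p(\Omega_1)\to A^p(\Omega_2)$ is a linear
isometry. We put $\phi_0:=T^{-1}1$.

\subsection{A preparation on mixed integrals}\label{subsec:mixed}

Set
\[
(a,b):=(2,\,p-2)\quad\text{if }p>2,\qquad\quad
(a,b):=(p/2,\,p/2)\quad\text{if }p<2 .
\]
In both cases $a,b>0$ and $a+b=p$.

\begin{lem}\label{lem:mixed}
For all $\phi,\psi\in A^p(\Omega_1)$,
\[
\int_{\Omega_2}|T\phi|^a|T\psi|^b\,d\lambda_m
=\int_{\Omega_1}|\phi|^a|\psi|^b\,d\lambda_n<\infty .
\]
\end{lem}

\begin{proof}
Finiteness follows from $|\phi|^a|\psi|^b\leq|\phi|^p+|\psi|^p$. For the
equality it is enough to express $\int|\phi|^a|\psi|^b$ through norms of linear
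combinations of $\phi$ and $\psi$, by a formula that does not depend on the
domain.

Let $p>2$. The function $t\mapsto|\psi+t\phi|^p$ is of class $\mathcal C^2$ on
$\C$, and for $|t|<1$ its derivatives of order at most two are dominated by a
constant times $(|\phi|+|\psi|)^p$. Taking the Laplacian under the integral sign
gives
\[
p^2\int|\phi|^2|\psi|^{p-2}=\Delta_t\|\psi+t\phi\|_p^p\,\Big|_{t=0}.
\]

Let $p<2$. For $x,y\in\C$ put
\[
D(x,y):=2|x|^p+2|y|^p-|x+y|^p-|x-y|^p .
\]
Then $D\geq0$, since the concavity and subadditivity of $s\mapsto s^{p/2}$ give
\[
|x+y|^p+|x-y|^p\leq2(|x|^2+|y|^2)^{p/2}\leq2|x|^p+2|y|^p .
\]
We have $D(1,t)=2|t|^p+O(|t|^2)$ as $t\to0$, and hence
$D(1,t)=|t|^pD(1,1/t)\to2$ as $t\to\infty$. So the constant
$\kappa:=\int_\C D(1,t)|t|^{-2-p/2}\,d\lambda_1(t)$ is finite and positive.
Moreover,
\[
\int_\C D(x,ty)\,|t|^{-2-p/2}\,d\lambda_1(t)=\kappa\,|x|^{p/2}|y|^{p/2}.
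\]
Indeed, both sides vanish if $xy=0$, and otherwise we write
$D(x,ty)=|x|^pD(1,s)$ and change the variable to $s=ty/x$. Tonelli's theorem now
gives
\[
\kappa\int|\phi\psi|^{p/2}
=\int_\C\frac{2\|\phi\|_p^p+2\|t\psi\|_p^p-\|\phi+t\psi\|_p^p-\|\phi-t\psi\|_p^p}
{|t|^{2+p/2}}\,d\lambda_1(t).\qedhere
\]
\end{proof}

\subsection{Construction of the map and equality of dimensions}\label{subsec:map}

If $v\geq0$ is plurisubharmonic on a bounded domain $\Omega$, the mean value
inequality gives
\begin{equation}\label{eq:mean}
v(w)\leq C(w)\int_\Omega v\qquad(w\in\Omega),
\end{equation}
where $1/C(w)$ is the volume of the largest ball in $\Omega$ centered at $w$.
This applies to $|\phi|^p$ and to $|\phi|^a|\psi|^b$ for holomorphic
$\phi,\psi$. In particular, point evaluations are continuous on $A^p(\Omega)$,
and $B_{\Omega,p}$ is locally bounded.

The next lemma is the key to the proof.

\begin{lem}\label{lem:mult}
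For each bounded holomorphic function $f$ on $\Omega_1$ there is a bounded
holomorphic function $g$ on $\Omega_2$ such that
\[
T(f\phi)=g\,T\phi\qquad\text{for all }\phi\in A^p(\Omega_1).
\]
\end{lem}

\begin{proof}
Put $g:=T(f\phi_0)$. Let $\phi\not\equiv0$, and fix $w\in\Omega_2$ with
$T\phi(w)\neq0$. For $t\in\C$ define
\[
\alpha(t):=T(e^{btf}\phi)(w),\qquad \beta(t):=T(e^{-atf}\phi_0)(w).
\]
For each $t$ the exponential series converge uniformly on $\Omega_1$, so the
continuous functional $\psi\mapsto T\psi(w)$ can be applied term by term.
Hence $\alpha$ and $\beta$ are entire, with
\[
\alpha(t)=T\phi(w)+b\,T(f\phi)(w)\,t+\cdots,\qquad
\beta(t)=1-a\,g(w)\,t+\cdots .
\]
By \eqref{eq:mean} and Lemma \ref{lem:mixed},
\[
|\alpha(t)|^a|\beta(t)|^b
\leq C(w)\int_{\Omega_1}|e^{btf}\phi|^a\,|e^{-atf}\phi_0|^b
=C(w)\int_{\Omega_1}|\phi|^a|\phi_0|^b .
\]
Thus $|\alpha|^a|\beta|^b$ is a bounded subharmonic function on $\C$, and by
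Liouville's theorem for subharmonic functions it is constant. Near $t=0$ the
holomorphic function $a\log\alpha+b\log\beta$ therefore has constant real part,
so its derivative at $0$ vanishes:
\[
ab\,\frac{T(f\phi)(w)}{T\phi(w)}-ab\,g(w)=0 .
\]
This proves $T(f\phi)=g\,T\phi$ on the dense set $\{T\phi\neq0\}$, and hence on
$\Omega_2$.

By iteration $g^k=T(f^k\phi_0)$ for all $k\geq1$. So \eqref{eq:mean} gives
$|g(w)|^{kp}\leq C(w)(\sup|f|)^{kp}\|\phi_0\|_p^p$ for every $w\in\Omega_2$.
Taking roots and letting $k\to\infty$, we get $|g|\leq\sup|f|$.
\end{proof}

Apply Lemma \ref{lem:mult} to $T$ with the coordinates $z_1,\dots,z_n$, and to
$T^{-1}$ with the coordinates $w_1,\dots,w_m$. We obtain bounded holomorphic
maps
\[
G=(G_1,\dots,G_n):\Omega_2\to\C^n,\qquad F=(F_1,\dots,F_m):\Omega_1\to\C^m
\]
such that
\begin{equation}\label{eq:FG}
T(z_i\phi)=G_i\,T\phi,\qquad T(F_j\phi)=w_j\,T\phi
\qquad\text{for all }\phi\in A^p(\Omega_1).
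\end{equation}

\begin{prop}\label{prop:map}
The open sets $\Omega_1':=F^{-1}(\Omega_2)$ and $\Omega_2':=G^{-1}(\Omega_1)$
are dense in $\Omega_1$ and $\Omega_2$, and $F:\Omega_1'\to\Omega_2'$ is
biholomorphic with inverse $G$. In particular $m=n$. Moreover, \eqref{eq:main}
holds on $\Omega_1'$.
\end{prop}

\begin{proof}
Given $\phi\in A^p(\Omega_1)$, let $\mu$ be the image of the measure
$|\phi|^pd\lambda_n$ under $z\mapsto(z,F(z))$, and let $\nu$ be the image of
$|T\phi|^pd\lambda_m$ under $w\mapsto(G(w),w)$. Both are finite Borel measures
on some closed ball $K\subset\C^{n+m}$. For any holomorphic polynomial $P$ on
$\C^{n+m}$, \eqref{eq:FG} gives
\[
T\big(P(z,F)\,\phi\big)=P(G,w)\,T\phi ,
\]
and taking norms yields $\int|P|^p\,d\mu=\int|P|^p\,d\nu$. The real linear span
of the functions $|P|^p$ is an algebra, because $|P|^p|Q|^p=|PQ|^p$. It contains
the constants and separates points, so by the Stone--Weierstrass theorem it is
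dense in $C(K,\mathbb R)$. Therefore $\mu=\nu$.

Take $\phi=1$. Since $\nu$ is carried by the set $\{(G(w),w):w\in\Omega_2\}$,
so is $\mu$. In other words, almost every $z\in\Omega_1$ satisfies
$F(z)\in\Omega_2$ and $G(F(z))=z$. Hence $\Omega_1'$ is dense, and by continuity
$G\circ F=\mathrm{id}$ on $\Omega_1'$. In particular
$F(\Omega_1')\subset\Omega_2'$. Taking $\phi=\phi_0$, we see in the same way
that $\Omega_2'$ is dense, $F\circ G=\mathrm{id}$ on $\Omega_2'$, and
$G(\Omega_2')\subset\Omega_1'$. So $F:\Omega_1'\to\Omega_2'$ is biholomorphic,
and $m=n$ by the chain rule.

Finally, let $\phi$ be arbitrary and let $V\subset\Omega_1'$ be open. Since
$G^{-1}(V)=F(V)$, the equality $\mu(V\times\C^n)=\nu(V\times\C^n)$ reads
\[
\int_V|\phi|^p\,d\lambda_n=\int_{F(V)}|T\phi|^p\,d\lambda_n
=\int_V|T\phi\circ F|^p|J_F|^2\,d\lambda_n .
\]
The integrands are continuous and $V$ is arbitrary, so \eqref{eq:main} holds on
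$\Omega_1'$.
\end{proof}

\subsection{Showing that $F$ maps $\Omega_1$ biholomorphically onto $\Omega_2$}
\label{subsec:onto}

The hypotheses on the domains enter only now. We repeat
Theorem \ref{thm:intro} in terms of the map just constructed.

\begin{thm}\label{thm:main}
Assume that $B_{\Omega_1,p}$ and $B_{\Omega_2,p}$ are exhaustive, and that
either $n=1$ or both domains are hyperconvex. Then $F$ is a biholomorphic map
of $\Omega_1$ onto $\Omega_2$ satisfying \eqref{eq:main}, and it is the only
one.
\end{thm}

\begin{proof}
We show that $\Omega_1'=\Omega_1$. Suppose that
$z_0\in\Omega_1\setminus\Omega_1'$, that is, $F(z_0)\notin\Omega_2$. Taking the
supremum over $\|\phi\|_p=1$ in \eqref{eq:main}, we get
\[
B_{\Omega_2,p}(F(z))\,|J_F(z)|^{4/p}=B_{\Omega_1,p}(z)\qquad(z\in\Omega_1').
\]
Let $z\to z_0$ within the dense set $\Omega_1'$. Then $F(z)$ leaves every
compact subset of $\Omega_2$, so $B_{\Omega_2,p}(F(z))\to\infty$, while the
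right side stays bounded. Hence $J_F(z_0)=0$. This argument shows that
\begin{equation}\label{eq:crit}
\Omega_1\setminus\Omega_1'\subset\{J_F=0\}.
\end{equation}

Take a ball in $\Omega_1$ centered at $z_0$, and a complex line joining $z_0$ to
a point of $\Omega_1'$ in that ball. On the resulting disc $J_F$ is not
identically zero, so its zeros there are isolated. By \eqref{eq:crit}, there is
a vector $\xi\neq0$ such that
\[
z_0+t\xi\in\Omega_1'\qquad\text{for }0<|t|\leq1 .
\]

If $n=1$, it follows that $F$ is injective on a punctured neighborhood of its
critical point $z_0$, which is impossible.

If $\Omega_2$ is hyperconvex, let $\rho$ be as in the definition, and put
$u(t):=\rho(F(z_0+t\xi))$ for $0<|t|\leq1$. This function is negative and
subharmonic (the constant $-\infty$ being allowed). By upper semicontinuity
there is $c<0$ with $u\leq c$ on the circle $|t|=1$. For $\varepsilon>0$ the
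function $u(t)+\varepsilon\log|t|$ tends to $-\infty$ as $t\to0$, so by the
maximum principle it is at most $c$. Letting $\varepsilon\to0$, we find that
$F(z_0+t\xi)$ lies in the compact set $\{\rho\leq c\}\subset\Omega_2$ for
$0<|t|\leq1$. Then so does $F(z_0)$, again a contradiction.

Thus $\Omega_1'=\Omega_1$, and by symmetry $\Omega_2'=\Omega_2$. By
Proposition \ref{prop:map}, $F:\Omega_1\to\Omega_2$ is biholomorphic and
satisfies \eqref{eq:main}.

For uniqueness, let $\tilde F$ be another such map, fix $z\in\Omega_1$ and an
index $j$, and take $\phi:=T^{-1}(w_j-F_j(z))$. Then \eqref{eq:main} for $F$
gives $\phi(z)=0$. Since $J_{\tilde F}(z)\neq0$, \eqref{eq:main} for $\tilde F$
gives $\tilde F_j(z)=F_j(z)$.
\end{proof}

\begin{rem}
Exhaustion was used only to prove \eqref{eq:crit}. That inclusion also holds
whenever $\Omega_2$ is the interior of its closure, because
$F(\Omega_1)\subset\overline{\Omega_2}$ and $F$ is open near every point where
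$J_F\neq0$. So in Theorem \ref{thm:intro} the exhaustion hypothesis on either
domain may be replaced by this condition. For $p$ not even, this was observed
in \cite{DNWZ}.
\end{rem}

\end{document}
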